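\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}

\title{Entropy on groups of intermediate growth\footnote{MSC2020: 20F69; 20E08; 20E36; 37B40; 11R06.
Keywords: algebraic entropy, group automorphism, Lehmer problem, intermediate growth, permutational wreath product.}}
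\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For endomorphisms of abelian groups, the existence of arbitrarily small positive values of the algebraic entropy is equivalent to a negative answer to Lehmer's problem on the Mahler measure. We solve the corresponding problem for arbitrary groups: every non-negative real number is the algebraic entropy of an automorphism of a finitely generated group. More generally, a function on $\Z^k$ is the entropy function of an action of $\Z^k$ on a finitely generated residually finite group of intermediate growth precisely when it vanishes at $0$ and obeys the Logarithmic Law. In particular, the entropies of the automorphisms of a single finitely generated group can be dense in the positive reals. All invariant abelian sections of our examples have zero entropy, so the classical Lehmer problem is not affected.
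\end{abstract}

\section{Introduction}

The algebraic entropy was suggested by Adler, Konheim and McAndrew in \cite{AKM}. It was developed for torsion abelian groups in \cite{W,DGSZ}, and for automorphisms of abelian groups by Peters in \cite{Pet}. Dikranjan and Giordano Bruno built the theory for all endomorphisms of abelian groups in \cite{DG}, and carried the definition over to arbitrary groups in \cite{DG_Pak,DG_PC}.

\medskip
We recall this definition. Let $G$ be a group, $\phi\in\End(G)$ and $F$ a non-empty finite subset of $G$. Put
$$T_n(\phi,F)=F\cdot\phi(F)\cdots\phi^{n-1}(F)\quad\text{and}\quad H(\phi,F)=\lim_{n\to\infty}\frac{\log|T_n(\phi,F)|}{n}.$$
The \emph{algebraic entropy} $h(\phi)$ is the supremum of $H(\phi,F)$ over all such $F$. A finite value $h(\phi)$ \emph{realizes} if this supremum is attained.

Which numbers occur as $h(\phi)$? In the abelian case this is a question of Number Theory. Let $\mathfrak L$ be the infimum of the positive logarithmic Mahler measures of integer polynomials. The problem of deciding whether $\mathfrak L>0$ goes back to Lehmer \cite{L}. From their Addition Theorem and the Algebraic Yuzvinski Formula of \cite{GV}, Dikranjan and Giordano Bruno deduced the following.

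\begin{theorem}\label{abelian}\emph{\cite[Theorems 1.5 and 1.7]{DG}}
The infimum of the positive values of $h$ on endomorphisms of abelian groups is $\mathfrak L$. Moreover, all finite values of $h$ on abelian groups realize if and only if $\mathfrak L>0$.
\end{theorem}

Furthermore, the set of values of $h$ on abelian groups is countable if $\mathfrak L>0$, and it is the whole of $\R_{\geq0}\cup\{\infty\}$ if $\mathfrak L=0$ (see \cite{DG_Pak}). These results lead to the next problem.

\begin{problem}[Lehmer Problem for groups]\label{problem}
Are the positive values of $h$, over all endomorphisms of all groups, bounded away from $0$? What is the set of these values?
\end{problem}

Earlier work on non-abelian groups shows a good deal of rigidity. Shlossberg proved in \cite{Sh} that the Addition Theorem holds for nilpotent groups, so their entropies are sums of abelian ones. Giordano Bruno and Spiga showed in \cite{GS1} that an inner automorphism has the same entropy as the identity, which is either $0$ or $\infty$. In \cite{GS2} they extended the Milnor--Wolf Theorem to endomorphisms. In fact, for two large classes of groups the first question in Problem \ref{problem} brings nothing new.

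\begin{proposition}\label{gap}
The infimum of the positive values of $h$ is $\log2$ on locally finite groups, and it is $\mathfrak L$ on locally nilpotent groups.
\end{proposition}

It is also known that the exponential growth rate $H(\id_G,F)$ can be positive and arbitrarily small (see \cite{GH,Wil,Br}, and \cite{BV} for the relation with $\mathfrak L$). These examples do not bear on Problem \ref{problem}, because $h(\id_G)=\infty$ for each of them. What is needed is one small bound valid for \emph{all} finite subsets $F$.

\bigskip
Our main result solves Problem \ref{problem}, and does so for several commuting automorphisms at once. It says that the Logarithmic Law is the only constraint on their entropies.

\begin{theorem}[\underline{Flexibility Theorem}]\label{main}
Let $k\in\N_+$ and $\eta:\Z^k\to\R_{\geq0}\cup\{\infty\}$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\eta(0)=0$, and $\eta(nt)=|n|\,\eta(t)$ for every $t\in\Z^k$ and every non-zero $n\in\Z$;
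\item[(b)] there exist a finitely generated residually finite group $G$ of intermediate growth and a homomorphism $\Z^k\to\Aut(G)$, $t\mapsto\phi_t$, such that $h(\phi_t)=\eta(t)$ for every $t\in\Z^k$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{values}
\begin{itemize}
\item[(a)] Every $r\in\R_{\geq0}\cup\{\infty\}$ is the algebraic entropy of an automorphism of a finitely generated group. In particular, the Lehmer Problem for groups has a negative answer.
\item[(b)] For every countable set $E\subseteq\R_{\geq0}\cup\{\infty\}$ there is a single finitely generated group having an automorphism of entropy $r$ for each $r\in E$.
\item[(c)] The product of two commuting automorphisms of zero entropy of a finitely generated group can have any prescribed entropy.
\end{itemize}
\end{corollary}

For comparison, if $G$ is finitely generated and abelian, then $t\mapsto h(\phi_t)$ is the restriction of a seminorm, by the Algebraic Yuzvinski Formula.

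\medskip
The next theorem shows that the entropy of our examples does not come from abelian groups. In particular, our results do not decide whether $\mathfrak L>0$.

\begin{theorem}\label{extra}
The group and the action in Theorem \ref{main}(b) can be chosen so that, for every $t\in\Z^k$:
\begin{itemize}
\item[(a)] if $0<h(\phi_t)<\infty$, then $h(\phi_t)$ does not realize;
\item[(b)] there is a $\phi_t$-invariant normal elementary abelian $2$-subgroup $V$ of $G$ such that $\phi_t$ has zero entropy both on $V$ and on $G/V$;
\item[(c)] $\phi_t$ has zero entropy on every $\phi_t$-invariant abelian section of $G$.
\end{itemize}
\end{theorem}

The failure of the Addition Theorem outside the abelian case was found in \cite{GS1}, with a defect equal to $\infty$. By item (b), the defect can be any positive number.

\medskip
We describe the idea of the proof. The group $G$ acts on a rooted tree and carries a lamp over each point of one orbit on the boundary. The entropy of $\phi_t$ is $\log2$ times the greatest rate at which new lamps can be reached. On the way to a new lamp one has to pass a \emph{filter} at every level of the tree. A filter lets one batch of lamps through for every $M$ ticks of a clock, and almost nothing otherwise. The automorphism $\phi_t$ advances the clocks at \emph{all} vertices of a level, while a given element of $G$ disturbs only boundedly many of them. So enlarging $F$ does not increase the rate, and we can prescribe the rate by choosing the numbers $M$.

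Several ingredients are borrowed from the theory of growth. The finite actions in Section \ref{finite-sec} are truncated spinal actions, and the way we shorten words in them is Grigorchuk's (see \cite{Gri,BS}). Counting lamps in a permutational wreath product, and storing many generators in a single one, are ideas of Bartholdi and Erschler (see \cite{BE1,BE2}). Our switches are a form of the traverses of \cite{BNZ}. A dihedral group that escapes the shortening occurs in the group studied by Erschler in \cite{Ers}. To our knowledge, the filters and the use of the automorphism as a clock are new.

\bigskip
The paper is arranged in the following way.

\smallskip
Section \ref{basic-sec} lists the elementary properties of $h$ and proves Proposition \ref{gap}. Section \ref{finite-sec} contains the two finite permutation actions from which everything is built, and Section \ref{constr-sec} defines the group. The entropy is bounded from above in Section \ref{upper-sec} and from below in Section \ref{lower-sec}. Section \ref{final-sec} completes the proofs of the results stated above.

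\subsection*{Notation and terminology}

We write $\N_+$ for the positive integers, $\Z(m)$ for the cyclic group of order $m$, and $\|t\|$ for the $\ell^1$-norm of $t\in\Z^k$. The standard basis of $\Z^k$ is $e_1,\ldots,e_k$.

Permutations act on the right, so $gg'$ means first $g$ and then $g'$. An \emph{involution} is any $g$ with $g^2=1$. The \emph{value} of a word is the product of its letters.

Suppose that a permutation $g$ of $A\times X$ has the form $(v,w)\mapsto(v^*,wg_v)$, where $v^*$ depends only on $v$. Then $g_v\in\Sym(X)$ is the \emph{section} of $g$ at $v$. For $U\subseteq A$ and $g'\in\Sym(X)$, we denote by $g'[U]$ the permutation of $A\times X$ that fixes the first coordinate, has section $g'$ at the points of $U$, and has trivial section elsewhere.

\section{Basic properties of entropy}\label{basic-sec}

The following facts are standard (see \cite{DG_Pak}).

\begin{lemma}\label{basic}
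Let $G$ be a group and $\phi\in\End(G)$.
\begin{itemize}
\item[(a)] $H(\phi,F)=\inf_{n\in\N_+}\frac1n\log|T_n(\phi,F)|$ for every non-empty finite $F\subseteq G$.
\item[(b)] The entropy does not increase on passing to an invariant subgroup, or to the quotient by an invariant normal subgroup.
\item[(c)] \emph{(Logarithmic Law)} If $\phi\in\Aut(G)$, then $h(\phi^n)=|n|h(\phi)$ for every non-zero $n\in\Z$.
\item[(d)] If $G$ is finitely generated, then $h(\id_G)=0$ if and only if $G$ has subexponential growth.
\end{itemize}
\end{lemma}
\begin{proof}
Item (a) holds because $T_{n+m}(\phi,F)=T_n(\phi,F)\phi^n(T_m(\phi,F))$, and (b) and (d) are immediate. For (c), let $n>0$ and $1\in F$. Then $T_m(\phi^n,F)\subseteq T_{mn}(\phi,F)=T_m(\phi^n,T_n(\phi,F))$, which gives $h(\phi^n)=nh(\phi)$. Finally, $T_m(\phi^{-1},F)^{-1}=\phi^{1-m}(T_m(\phi,F^{-1}))$, so $h(\phi^{-1})=h(\phi)$.
\end{proof}

The next lemma uses an argument of Milnor \cite{Mil}. It shows that groups which are not finitely generated offer no additional freedom for small entropies.

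\begin{lemma}\label{milnor}
Let $G$ be a group, $\phi\in\End(G)$ and $F$ a finite subset of $G$ containing $1$. If $H(\phi,F)<\log2$, then $F$ lies in a finitely generated $\phi$-invariant subgroup of $G$.
\end{lemma}
\begin{proof}
Let $G_n$ be the subgroup generated by $F,\phi(F),\ldots,\phi^{n-1}(F)$. If $\phi^n(F)\subseteq G_n$ for some $n\in\N_+$, then $G_n$ is $\phi$-invariant. Otherwise pick $g_n\in\phi^n(F)\setminus G_n$ for every $n\in\N_+$. The $2^n$ products $g_1^{\delta_1}\cdots g_n^{\delta_n}$ with $\delta_i\in\{0,1\}$ lie in $T_{n+1}(\phi,F)$. They are distinct, as one sees from the last index where two exponent sequences differ. Hence $H(\phi,F)\geq\log 2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{gap}]
Suppose that $0<h(\phi)<\log2$. By Lemma \ref{milnor}, $\phi$ has positive entropy on a finitely generated invariant subgroup $G_0$. As $G_0$ is infinite, $G$ is not locally finite. The value $\log 2$ is attained by the Bernoulli shift of $\Z(2)^{(\N)}$.

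If $G$ is locally nilpotent, then $G_0$ is nilpotent. By the Addition Theorem for nilpotent groups \cite{Sh}, the entropy on $G_0$ is the sum of the entropies on its lower central factors. One of these is positive, so $h(\phi)\geq\mathfrak L$ by Theorem \ref{abelian}. Since $\mathfrak L\leq\log2$, the same theorem shows that the infimum is $\mathfrak L$.
\end{proof}

\section{Distributors and filters}\label{finite-sec}

\subsection{Finite spinal actions}

Let $N\in\N_+$, and let $Y_0,\ldots,Y_N$ be finite sets, each with two distinguished points $0$ and $1$. Let $D$ be a group with homomorphisms $\omega_i:D\to\Sym(Y_i)$ for $1\leq i\leq N$. Two kinds of letters act on $Y=Y_0\times\ldots\times Y_N$.
\begin{itemize}
\item[(i)] A \emph{rooted} letter $r\in\Sym(Y_0)$ acts on the coordinate $p_0$.
\item[(ii)] A \emph{directed} letter $x\in D$ replaces $p_i$ by $p_i\omega_i(x)$ if $(p_0,\ldots,p_{i-1})=(0,\ldots,0,1)$, where $1\leq i\leq N$. It changes nothing else.
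\end{itemize}
The points $(0,\ldots,0,p)$ with $p\in Y_N$ are called \emph{marked}. They are fixed by $D$.

\begin{definition}
Let $W=s_1\cdots s_n$ be a word in rooted and directed letters, and let $p\in Y$. List in order the marked points among $p,ps_1,\ldots,ps_1\cdots s_n$. A \emph{switch} of $p$ from the marked point $\mu$ is a pair of consecutive entries $\mu,\mu'$ of this list with $\mu'\neq\mu$. We denote by $\sw_\mu(W)$ the total number of switches from $\mu$, summed over all $p\in Y$.
\end{definition}

To estimate $\sw_\mu(W)$, multiply adjacent directed letters and write $W=x_0r_1x_1\cdots r_Lx_L$. Here $L$ is the number of rooted letters, and each $x_l\in D$ may be trivial. We call the $x_l$ the \emph{syllables of level $0$}.

For $p\in Y_0$, follow $p$ along $W$. For each syllable $x_l$, write down the directed letter $x_l$ if the current position of $p$ is $0$, and the rooted letter $\omega_1(x_l)$ if it is $1$. The resulting word $W_p$ acts on $Y_1\times\ldots\times Y_N$ and represents the section of $W$ at $p$. In $W_p$, \emph{join} two consecutive directed letters whenever the product of the rooted letters between them is trivial. Replace every maximal joined group, together with the rooted letters inside it, by the product of its directed letters. These products are the \emph{syllables of level $1$}. They are kept even when they are trivial.

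Iterating, we obtain a word $W_u$ for every $u\in Y_0\times\ldots\times Y_{i-1}$ and every $i\leq N$. Let $n_i$ be the total number of syllables of level $i$. Each syllable of level $i-1$ is a factor of exactly one syllable of level $i$, so
$$L+1=n_0\geq n_1\geq\ldots\geq n_N.$$

\begin{lemma}\label{syllables}
\begin{itemize}
\item[(a)] $\sw_\mu(W)\leq n_N$ for every marked point $\mu$.
\item[(b)] Let $0\leq i<i'\leq N$, and let $\Sigma\subseteq\bigcup_{i<l\leq i'}\ker\omega_l$. Then at most $3(n_i-n_{i'})+|Y|$ syllables of level $i$ belong to $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $u\in Y_0\times\ldots\times Y_{N-1}$ and $p\in Y_N$. By induction on the levels, $(u,p)$ is at a marked point while $x_l$ is applied exactly when $x_l$ is a factor of a syllable of $W_u$. It is at the same marked point for all the factors of one syllable. So its switches occur between consecutive syllables of $W_u$. During a given syllable exactly one of the points $(u,p)$ is at $\mu$. Hence each syllable accounts for at most one switch from $\mu$.

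\smallskip
(b) Let $k_l$ be the number of syllables of level $l-1$ that lie in $\ker\omega_l$. Two consecutive syllables of a word of level $l$ are separated by a non-trivial letter $\omega_l(x)$, where $x$ is a syllable of level $l-1$. Each such $x$ is used only once. Therefore
$$n_l\leq n_{l-1}-k_l+|Y_0\times\ldots\times Y_{l-1}|,$$
and summation gives $\sum_{i<l\leq i'}k_l\leq n_i-n_{i'}+|Y|$.

At most $2(n_i-n_{i'})$ syllables of level $i$ are joined to another one by the time level $i'$ is reached. Every other syllable of level $i$ that belongs to $\Sigma$ is counted in some $k_l$ with $i<l\leq i'$.
\end{proof}

\subsection{Distributors}

In the first of our two actions, every word has few switches. It is a small variation on a level of the first Grigorchuk group.

\begin{proposition}\label{distributor}
For every $m\in\N_+$ there exist a set $C$ with $|C|=14\cdot2^{3m+1}$ and involutions $x_1,\ldots,x_6$ of $C$ with the following properties. The set $C$ is partitioned into \emph{fibres} of size $14$, one of which is the set of marked points, and:
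\begin{itemize}
\item[(a)] the group $\langle x_1,\ldots,x_6\rangle$ permutes the fibres transitively and contains the symmetric group of each fibre;
\item[(b)] a word of length $L$ in $x_1,\ldots,x_6$ has at most $14\big((2/3)^m(L+1)+|C|\big)$ switches in all.
\end{itemize}
\end{proposition}
\begin{proof}
Take $N=3m+1$, $Y_0=\ldots=Y_{3m}=\Z(2)$, $|Y_N|=14$ and $D=\Z(2)^2\times\Sym(Y_N)$. Let $\omega_1,\ldots,\omega_{3m}$ run periodically through the three non-zero homomorphisms $\Z(2)^2\to\Z(2)$, acting by translations. Let $\omega_N$ be the projection to $\Sym(Y_N)$. Put $C=Y$, with fibres $\{u\}\times Y_N$. Let $x_1$ be the non-trivial rooted letter, let $x_2,x_3$ generate $\Z(2)^2$, and let $x_4,x_5,x_6$ be involutions generating $\Sym(Y_N)$.

\smallskip
(a) The sections at $0$ of the elements of $\langle x_1,x_2,x_3\rangle$ fixing $0\in Y_0$ include the directed letters $x_2,x_3$ and the non-trivial rooted letter of the next level. By induction, this group is transitive on the fibres. The subgroup $\Sym(Y_N)$ of $D$ acts on the fibre of $(0,\ldots,0,1)$ and fixes all other points. Its conjugates are the required symmetric groups.

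\smallskip
(b) Any three consecutive kernels among $\ker\omega_1,\ldots,\ker\omega_{3m}$ cover $D$. By Lemma \ref{syllables}(b), $n_i\leq3(n_i-n_{i+3})+|C|$, that is, $n_{i+3}\leq\frac23n_i+\frac13|C|$. Hence $n_N\leq(2/3)^m(L+1)+|C|$, and Lemma \ref{syllables}(a) applies to each of the $14$ marked points.
\end{proof}

We call $C$ the \emph{distributor with parameter $m$}. We single out two of its marked points, the \emph{main point} $*$ and the \emph{spare point}. The other twelve are the \emph{ports} $P_1,\ldots,P_{12}$.

\subsection{Filters}

In the second action, almost every switch costs $M$ letters $c^{\pm1}$, and a particular word pays no more than this.

\begin{proposition}\label{filter}
For every integer $M\geq2$ and every $\varepsilon>0$ there exist a finite set $\Phi$ with exactly two marked points $\sigma,\nu$, involutions $y_1,y_2,y_3$ of $\Phi$ and a permutation $c$ of $\Phi$ such that:
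\begin{itemize}
\item[(a)] $c$ fixes $\sigma$ and $\nu$, $c^{|\Phi|}=1$, and $c$ commutes with $y_icy_i$ for $i=1,2,3$;
\item[(b)] $y_1y_2y_3c^{M'}$ is a cycle of length $|\Phi|$ whenever $M\leq|M'|\leq M^2$;
\item[(c)] if a word $W$ has $L$ letters from $\{y_1,y_2,y_3\}$ and $L'$ letters $c^{\pm1}$, then
$$\sw_\sigma(W)\leq\frac{L'}{M}+\varepsilon L+2|\Phi|.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $D=(\langle b\rangle\times\langle c\rangle)\rtimes\langle y_3\rangle$, where $b$ and $c$ have infinite order and the involution $y_3$ inverts both. Put $y_2=by_3$, so that $y_2y_3=b$. Fix an integer $B\geq3$ with $4/B\leq\varepsilon$ and a prime $q>(B+1)M^2$. Let
$$\Sigma=\{b^ic^ly_3^\delta:\ |i|\leq B,\ |l|<M,\ \delta\in\{0,1\}\}.$$
To every $x\in\Sigma\setminus\{1\}$ we attach an action $\omega^x$ of $D$.
\begin{itemize}
\item[(i)] If $x=b^ic^ly_3$, then $b,c,y_3$ act on $\Z(2)$ as the translations by $1,0,i$, respectively.
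\item[(ii)] If $x=b^ic^l$, then $b,c$ act on $\Z(q)$ as the translations by $l,-i$, respectively, and $y_3$ acts as $p\mapsto-p$.
\end{itemize}
In both cases $\omega^x(x)=1$. Moreover, $\omega^x(bc^{M'})$ is a full cycle when $M\leq|M'|\leq M^2$. In case (ii) this holds because $0<|l-iM'|<q$.

Let $Y_0=\Z(2)$, with non-trivial rooted letter $y_1$. The sequence $\omega_1,\ldots,\omega_N$ starts with $\omega^{y_3}$, continues with $B$ successive \emph{rounds}, each listing all the $\omega^x$, and ends with $\omega^{y_3}$. Put $\Phi=Y$.

\smallskip
(a) Each $\omega_l(c)$ is a translation of $Y_l$, so $c^{|\Phi|}=1$. The letters $y_2,y_3$ invert $c$. Since $\omega_1(c)=1$, the supports of $c$ and $y_1cy_1$ are disjoint.

\smallskip
(b) Put $x=bc^{M'}$, and let $r$ be a rooted letter that is a full cycle on $Y_0$. Then $(rx)^{|Y_0|}$ fixes the first coordinate, and each of its sections is $\omega_1(x)x$ or $x\omega_1(x)$. These two are conjugate, and $\omega_1(x)$ is a full cycle on $Y_1$. Induction on the number of levels shows that $rx$ is a full cycle on $Y$.

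\smallskip
(c) The functions $b^ic^ly_3^\delta\mapsto|i|$ and $b^ic^ly_3^\delta\mapsto|l|$ are subadditive on $D$. So at every level at most $L/B+L'/M$ syllables lie outside $\Sigma$. As $n_0\leq L+1$, some round, occupying the levels $i<l\leq i'$, satisfies $n_i-n_{i'}\leq(L+1)/B$. By Lemma \ref{syllables},
$$\sw_\sigma(W)\leq n_N\leq n_i\leq\frac LB+\frac{L'}M+\frac{3(L+1)}{B}+|\Phi|\leq\frac{L'}M+\varepsilon L+2|\Phi|.\qedhere$$
\end{proof}

We call $\Phi$ a \emph{filter with parameters $M,\varepsilon$}.

\section{The group and its automorphisms}\label{constr-sec}

From now on $\eta$ satisfies condition (a) of Theorem \ref{main}, and $\rho=\eta/\log2$.

\subsection{Clock speeds}

Let $\pi_1,\pi_2,\ldots$ be a sequence of primitive vectors of $\Z^k$ in which every primitive vector occurs infinitely often.

\begin{lemma}\label{tau}
There exist homomorphisms $\tau_j:\Z^k\to\Z$, for $j\in\N_+$, such that $\tau_j(\pi_j)\geq1$ and, for every $t\in\Z^k$:
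\begin{itemize}
\item[(a)] $\liminf_{j\to\infty}|\tau_j(t)|/j=\rho(t)$;
\item[(b)] if $0<\rho(t)<\infty$, then $|\tau_j(t)|/j\leq\rho(t)-1/j$ for infinitely many $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\tau_j(\pi_j)=j^2$ if $\rho(\pi_j)=\infty$, and $\tau_j(\pi_j)=\max\{1,\lfloor j\rho(\pi_j)\rfloor-1\}$ otherwise. Extend $\tau_j$ to $\Z^k$, which is possible because $\pi_j$ is primitive. Some homomorphism $\Z^k\to\Z$ vanishes at $\pi_j$ and at none of the finitely many $t\notin\Z\pi_j$ with $\|t\|\leq j$. Adding a large multiple of it, we may assume that $|\tau_j(t)|\geq j^2$ for all these $t$.

Let $t\neq0$. Along the indices $j$ with $t\notin\Z\pi_j$, the ratio $|\tau_j(t)|/j$ tends to $\infty$. Along the infinitely many remaining indices it tends to $\rho(t)$, and it eventually satisfies the inequality in (b) when $0<\rho(t)<\infty$. The case $t=0$ is trivial.
\end{proof}

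We put $\kappa_j=\max\{\tau_j(\pi_j),|\tau_j(e_1)|,\ldots,|\tau_j(e_k)|\}$.

\subsection{The generators}

Suppose that for every $j\in\N_+$ we are given a \emph{block}, consisting of:
\begin{itemize}
\item[(i)] a distributor $C_j$ with parameter $m_j$;
\item[(ii)] a filter $\Phi_j$ with parameters $M_j,\varepsilon_j$, where $M_j\geq\kappa_j$;
\item[(iii)] a cyclic group $O_j=\Z(R_j)$ with $R_j\geq3$.
\end{itemize}
The parameters are chosen in \S\ref{param-sec}. Let
$$A_j=C_j\times\Phi_j\times O_j,\qquad \V_j=A_1\times\ldots\times A_j,\qquad \Lambda_j=|\V_{j-1}||C_j|,\qquad Q_j=|\Phi_1|\cdots|\Phi_j|,$$
where $\V_0$ is a point and $Q_0=1$. The elements of $\V_j$ are called \emph{vertices}. Furthermore, let
$$X_j=\Big(\prod_{i\geq j}A_i\Big)\times\Z(2)\quad\text{and}\quad E_j=\Phi_j\times O_j\times X_{j+1},\quad\text{so that}\quad X_j=C_j\times E_j.$$

We define permutations $x_1,\ldots,x_6,f,a,d,\lambda$ and $\gamma_t$, for $t\in\Z^k$, of every $X_j$. The definition is recursive. A prime indicates the permutation of $X_{j+1}$ with the same name, and a bar indicates a permutation of $E_j$. On $E_j$ we consider the following.
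\begin{itemize}
\item[(1)] $\bar\gamma_t$ acts as $c^{\tau_j(t)}$ on $\Phi_j$, trivially on $O_j$, and as $\gamma_t'$ on $X_{j+1}$.
\item[(2)] $\bar y_1,\bar y_2,\bar y_3$ act as $y_1,y_2,y_3$ on $\Phi_j$, and $\bar y_4,\bar y_5$ act as $o\mapsto-o$ and $o\mapsto1-o$ on $O_j$. They leave the other coordinates unchanged.
\item[(3)] $\bar y_{5+i}=x_i'[(\sigma,0)]$ for $1\leq i\leq6$, and $\bar y_{12}=f'[(\sigma,0)]$.
\item[(4)] $\bar a$ sends $(p,o)$ to $(p,1-o)$ if $p\in\{\sigma,\nu\}$, and fixes it otherwise. Its sections are trivial.
\item[(5)] $\bar d$ sends $(p,o)$ to $(p,-o)$ if $p\in\{\sigma,\nu\}$, and fixes it otherwise. Its sections are $d'$ at $(\sigma,0)$, $a'$ at $(\nu,0)$, and trivial elsewhere.
\item[(6)] $\bar\lambda=\lambda'[(\sigma,0)]$.
\end{itemize}
On $X_j=C_j\times E_j$, the letters $x_1,\ldots,x_6$ act on the coordinate $C_j$ only, and
$$\gamma_t=\bar\gamma_t[C_j],\qquad f=\prod_{i=1}^{12}\bar y_i[P_i],\qquad a=\bar a[*],\qquad d=\bar d[*],\qquad\lambda=\bar\lambda[*].$$
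These rules determine the action on the sequences in $\prod_{i\geq j}A_i$, term by term. We let all these permutations act trivially on the final coordinate $\Z(2)$, except for $\lambda$. The permutation $\lambda$ fixes every sequence, and changes the final coordinate only over the sequence $\xi$ all of whose terms are $(*,\sigma,0)$. We think of the final coordinate as a lamp placed over each sequence.

Finally, for $t\in\Z^k$ let
$$z_t=\gamma_t^{-1}f\gamma_tf\qquad\text{and}\qquad\bar z_{i,t}=\bar\gamma_t^{-1}\bar y_i\bar\gamma_t\bar y_i\quad(1\leq i\leq12).$$

\begin{lemma}\label{relations}
The following hold on every $X_j$, for all $s,t\in\Z^k$.
\begin{itemize}
\item[(a)] $x_1,\ldots,x_6,f,a,d,\lambda$ are involutions, $d\lambda=\lambda d$ and $\gamma_{s+t}=\gamma_s\gamma_t$. Moreover, $\gamma_t$ commutes with $x_1,\ldots,x_6,a,d,\lambda$.
\item[(b)] $z_s$ commutes with $\gamma_t$, $z_{s+t}=z_sz_t$, $fz_tf=z_t^{-1}$ and $\gamma_t^{-1}f\gamma_t=z_tf$. The same relations hold on $E_j$ for $\bar z_{i,s}$, $\bar\gamma_t$ and $\bar y_i$.
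\end{itemize}
\end{lemma}
\begin{proof}
Since $d$ and $\gamma_t$ fix $\xi$, they commute with $\lambda$. The other identities concern sequences only. We check them on the first $n$ terms of a sequence, for all $j$ at once, by induction on $n$. Item (a) is then immediate from the rules, because $c$ fixes $\sigma$ and $\nu$.

For (b), we claim that $\bar\gamma_s$ commutes with $\bar y_i\bar\gamma_t\bar y_i$ for every $i$. For $i\leq3$ this follows from Proposition \ref{filter}(a). For $4\leq i\leq11$, the permutation $\bar y_i$ commutes with $\bar\gamma_t$. For $i=12$, it is the inductive hypothesis that $\gamma_s'$ commutes with $f'\gamma_t'f'$. Hence $\gamma_s$ commutes with $f\gamma_tf$. All relations in (b) are formal consequences of these commutation rules.
\end{proof}

Let $G$ be the group of permutations of $X_1$ generated by the finite symmetric set
$$S=\{x_1,\ldots,x_6,\ f,\ z_{e_1}^{\pm1},\ldots,z_{e_k}^{\pm1},\ a,\ d,\ \lambda\}.$$
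By Lemma \ref{relations}, each $\gamma_t$ normalizes $G$. We define $\phi_t\in\Aut(G)$ by $\phi_t(g)=\gamma_tg\gamma_t^{-1}$. Then $\phi_t(f)=z_t^{-1}f$, and $\phi_t$ fixes the other generators. Moreover,
\begin{equation}\label{traj}
T_n(\phi_t,F)=(F\gamma_t)^n\gamma_t^{-n}.
\end{equation}
By Proposition \ref{filter}(a), $\gamma_t$ fixes every vertex of $\V_j$ when $t\in Q_j\Z^k$.

Let $V$ be the normal closure of $\lambda$ in $G$. It consists of permutations that fix every sequence and change finitely many lamps. So $V$ is an elementary abelian $2$-group, and $G$ is the semidirect product of $V$ and the subgroup generated by $S\setminus\{\lambda\}$.

\subsection{Acting at all vertices at once}

A \emph{control word} is a word in $x_1,\ldots,x_6,f,z_{e_1}^{\pm1},\ldots,z_{e_k}^{\pm1}$. It has a value on every $X_j$. By Lemma \ref{relations}, its conjugate by $\gamma_s$ is again given by a control word, and the rewriting does not depend on the blocks.

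\begin{lemma}\label{diagonal}
Let $j\in\N_+$.
\begin{itemize}
\item[(a)] For $1\leq i\leq12$ there is a control word, depending only on $i$ and $C_j$, whose value on $X_j$ is $\bar y_i[C_j]$.
\item[(b)] Let $g$ be a control word, with value $g'$ on $X_{j+1}$. There is a control word, depending only on $g$, $\tau_j$ and the $j$-th block, whose value on $X_j$ is $g'[A_j]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Proposition \ref{distributor}(a), the transposition $r$ of $P_i$ and the spare point is a word in $x_1,\ldots,x_6$. Since all $\bar y_l$ are involutions, $frfr=\bar y_i[U]$, where $U$ consists of $P_i$ and the spare point. Conjugating by words in $x_1,\ldots,x_6$, we can replace $U$ by any pair of points in any fibre. The fibres have even size, so a product of such conjugates equals $\bar y_i[C_j]$.

\smallskip
(b) Let $U=C_j\times\{(\sigma,0)\}\subseteq A_j$. By (a), the permutations $x_i'[U]$ and $f'[U]$ are given by control words. So is $z_s'[U]=\gamma_s^{-1}f'[U]\gamma_sf'[U]$. Hence $g'[U]$ is given by a control word for every control word $g$.

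Consider the group generated by $\bar y_1[C_j],\ldots,\bar y_5[C_j]$ and $\gamma_{\pi_j}$. Each of its elements fixes the coordinate $C_j$, permutes $\Phi_j\times O_j$, and has the same section $\gamma_s'$ at all points of $A_j$, for some $s\in\Z^k$. Since $1\leq\tau_j(\pi_j)\leq M_j$, some multiple of $\tau_j(\pi_j)$ lies in $[M_j,M_j^2]$. By Proposition \ref{filter}(b), the group is therefore transitive on $\Phi_j\times O_j$.

Given $(p,o)$, let $\delta$ be an element of this group sending $(\sigma,0)$ to $(p,o)$, with sections $\gamma_s'$. Then
$$g'[C_j\times\{(p,o)\}]=\delta^{-1}\cdot(\gamma_s'g'\gamma_s'^{-1})[U]\cdot\delta,$$
and the right-hand side is given by a control word. Take the product over all $(p,o)$. No choice made in this proof involves the later blocks.
\end{proof}

\subsection{The choice of the parameters}\label{param-sec}

We choose the blocks one after another. Suppose that the first $j-1$ have been chosen. Let $C_j$ be the distributor with parameter
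\begin{equation}\label{mj}
m_j=j+\kappa_j+|\V_{j-1}|.
\end{equation}
For every $u\in C_j$ choose a word $g_u$ in $x_1,\ldots,x_6$ that sends $u$ to the main point $*$. By Lemma \ref{diagonal}(a), choose a control word $g_0$ whose value on $X_j$ is $(\bar y_1\bar y_2\bar y_3)[C_j]$.

Applying Lemma \ref{diagonal}(b) $j-1$ times, we obtain control words $\hat g_u$ and $\hat g_0$ whose values on $X_1$ are $g_u[\V_{j-1}]$ and $g_0[\V_{j-1}]$, however the construction is continued. Let $\ell_j$ be the greatest of their lengths, and put
\begin{equation}\label{param}
B_j=2^{\ell_j}Q_{j-1},\qquad R_j=2^{j+2}\kappa_jB_j,\qquad M_j=j\Lambda_jR_j,\qquad\varepsilon_j=\frac1{j^2R_j}.
\end{equation}
Finally, let $\Phi_j$ be a filter with parameters $M_j,\varepsilon_j$. This completes the definition of $G$.

\section{The upper bound}\label{upper-sec}

The aim of this section is the following estimate.

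\begin{proposition}\label{upper}
For every $t\in\Z^k$ and every non-empty finite $F\subseteq G$,
$$H(\phi_t,F)\leq\frac{|\tau_j(t)|}{j}\log2+o(1/j)\qquad\text{as } j\to\infty.$$
Moreover, the automorphism induced by $\phi_t$ on $G/V$ has zero entropy.
\end{proposition}

Fix $t$ and $F$, and let $K\in\N_+$ be such that each element of $F$ is a word of length at most $K$ in $S$. In this section the constants implied by $O(\cdot)$ depend only on $K$, $t$ and $k$. Let $n\geq2$, and let $W$ be any word with $n$ letters $\gamma_t$ and at most $Kn$ letters from $S$. By \eqref{traj}, it suffices to count the values of such words.

\subsection{Section words}

Following a vertex $v\in\V_{j-1}$ along $W$ and replacing every letter by its section at the current position, we obtain a word $W_v$ acting on $X_j$. Following next a point $u\in C_j$, we obtain a word $W_{v,u}$ acting on $E_j$. No cancellations are made. Explicitly, the rules are these.
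\begin{itemize}
\item[(i)] In passing from $W_v$ to $W_{v,u}$, the letter $\gamma_t$ always gives $\bar\gamma_t$. At the port $P_i$, the letters $f$ and $z_s$ give $\bar y_i$ and $\bar z_{i,s}$. At the main point, $a,d,\lambda$ give $\bar a,\bar d,\bar\lambda$.
\item[(ii)] In passing from $W_{v,u}$ to $W_{(v,u,p,o)}$, the letter $\bar\gamma_t$ always gives $\gamma_t'$. At $(\sigma,0)$, the letters $\bar y_6,\ldots,\bar y_{12},\bar z_{12,s},\bar d,\bar\lambda$ give $x_1',\ldots,x_6',f',z_s',d',\lambda'$. At $(\nu,0)$, the letter $\bar d$ gives $a'$.
\end{itemize}
In all other cases a letter gives nothing. Note that $\bar z_{i,s}=1$ for $4\leq i\leq11$, and that for $i\leq3$ it acts only on $\Phi_j$, as $c^{-\tau_j(s)}y_ic^{\tau_j(s)}y_i$.

Thus \emph{every} word $W_v$ contains $n$ letters $\gamma_t$. By contrast, all the words $W_v$ with $v\in\V_{j-1}$ contain \emph{together} at most $Kn$ letters $f$ or $z_{e_i}^{\pm1}$, at most $6Kn$ letters $x_i$, and at most $2Kn$ letters $a,d,\lambda$.

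Disregarding the letters $\bar\gamma_t$, we divide $W_{v,u}$ into \emph{runs}: these are the maximal groups of consecutive letters produced at the same marked point of $C_j$. A run produced at $*$ is a \emph{main run}. Let $r_j$ be the total number of runs, over all $v\in\V_{j-1}$ and $u\in C_j$.

\begin{lemma}\label{runs}
$r_j\leq84\,(2/3)^{m_j}Kn+29\Lambda_j$.
\end{lemma}
\begin{proof}
Only the letters $x_i$ move the points of $C_j$, and $u$ makes a switch between any two consecutive runs of $W_{v,u}$. Apply Proposition \ref{distributor}(b) to each $W_v$ and sum over $v$.
\end{proof}

In a sequence of letters $a,d,\lambda$, barred or not, a \emph{string} is a maximal group of consecutive letters different from $a$. Let $b_{j+1}$ be the total number of strings in the main runs of the words $W_{w,u}$, over all $w\in\V_j$ and $u\in C_{j+1}$. The filters are used in the next lemma.

\begin{lemma}\label{strings}
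$\displaystyle b_{j+1}\leq\frac{|\tau_j(t)|}{j}\,n+6Kn\Big(\frac{\kappa_j}{j\Lambda_j}+\frac1{j^2}\Big)+r_j+3|\V_j|.$
\end{lemma}
\begin{proof}
The action of $W_{v,u}$ on $\Phi_j$ is given by a word $\Omega_{v,u}$ in $y_1,y_2,y_3,c^{\pm1}$. Summed over all $v\in\V_{j-1}$ and $u\in C_j$, these words have at most $6Kn$ letters $y_i$, and at most $\Lambda_j|\tau_j(t)|n+6\kappa_jKn$ letters $c^{\pm1}$.

For $w=(v,u,p,o)\in\V_j$, let $\widetilde W_w$ be the subsequence of $W_w$ formed by the letters $a,d,\lambda$. A letter $d$ or $\lambda$ of $\widetilde W_w$ is produced while $p$ is at $\sigma$, and a letter $a$ while $p$ is at $\nu$. So $p$ makes a switch from $\sigma$ between any two consecutive strings of $\widetilde W_w$. There are $R_j$ choices for $o$. By Proposition \ref{filter}(c), the total number of strings in the sequences $\widetilde W_w$ is at most
$$|\V_j|+R_j\sum_{v,u}\sw_\sigma(\Omega_{v,u})\leq|\V_j|+R_j\Big(\frac{\Lambda_j|\tau_j(t)|n+6\kappa_jKn}{M_j}+6\varepsilon_jKn+2\Lambda_j|\Phi_j|\Big).$$
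By \eqref{param}, this is the claimed bound without the term $r_j$.

Now cut $\widetilde W_w$ between two consecutive letters whenever some $x_i$ stands between them in $W_w$. The letters $x_i$ of $W_w$ come from the runs of $W_{v,u}$ at the ports $P_6,\ldots,P_{11}$. All letters of such a run, and the letters $\bar\gamma_t$ among them, fix $(\sigma,0)$. So all the letters $x_i$ coming from one run lie in the same word $W_w$, with no letter $a,d,\lambda$ between them. Hence there are at most $r_j$ cuts in all, and each of them increases the number of strings by at most one.

During a piece between two cuts, one and the same point $u'\in C_{j+1}$ stays at $*$. So the piece becomes a group of consecutive letters of a main run of $W_{w,u'}$. Every main run is a concatenation of such pieces, and concatenation does not increase the total number of strings.
\end{proof}

\subsection{Counting the elements}

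\begin{lemma}\label{dihedral}
The words in $\bar a,\bar d,\bar\lambda$ with $b$ strings take $O\big((b+1)^22^b\big)$ values.
\end{lemma}
\begin{proof}
Let $\Delta$ be the infinite dihedral group generated by two involutions $a,d$, and let it act through $\bar a,\bar d$. Each string has value $\bar\lambda^{\delta}\bar d^{\delta'}$ with $\delta,\delta'\in\{0,1\}$. So the value of the word is
$$\Big(\prod_{i=1}^bq_i\bar\lambda^{\delta_i}q_i^{-1}\Big)\,q,$$
where $q_i\in\Delta$ is the product of the letters $a,d$ before the $i$-th string, and $q$ is the product of all of them. There are $O(b+1)$ possibilities for $q$.

The conjugates of $\bar\lambda$ are commuting involutions, and $q_i\bar\lambda q_i^{-1}$ depends only on the coset $q_i\langle d\rangle$. These cosets are the vertices of a bi-infinite line, in which $g\langle d\rangle$ is adjacent to $ga\langle d\rangle$ for every $g\in\Delta$. Consecutive cosets $q_i\langle d\rangle$ are equal or adjacent, and the first is within distance $1$ of $\langle d\rangle$. So they lie in one of $O(b+1)$ intervals of $b$ vertices, and the product of the conjugates is determined by a subset of this interval.
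\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{upper}]
The value of $W$ is determined by the permutation it induces on the $\Lambda_{j+1}$ points of $\V_j\times C_{j+1}$, together with the values of the words $W_{w,u}$.

In $W_{w,u}$, move all letters $\bar\gamma_t$ to the right. By Lemma \ref{relations}, this does not change the main runs. A run at the port $P_i$ becomes an element $\bar z_{i,s}\bar y_i^{\,\delta}$ with $\|s\|=O(n^2)$ and $\delta\in\{0,1\}$. By Lemma \ref{dihedral}, a run is therefore specified by one of $n^{O(1)}$ symbols, and by one further bit for each string in it. The number of runs in each $W_{w,u}$ is $O(n)$.

From now on let $r_j$, $r_{j+1}$ and $b_{j+1}$ denote the upper bounds given by Lemmas \ref{runs} and \ref{strings}. We have shown that
\begin{equation}\label{count}
\log|T_n(\phi_t,F)|\leq O\big(\Lambda_{j+1}\log\Lambda_{j+1}+(r_{j+1}+\Lambda_{j+1})\log n\big)+b_{j+1}\log2.
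\end{equation}

Take $n=\Lambda_{j+1}^2$. By \eqref{mj}, we have $\log n=O(m_{j+1})$ and $\Lambda_{j+1}\geq8^{m_{j+1}}$. So the first term of \eqref{count}, divided by $n$, is
$$O\big(m_{j+1}(2/3)^{m_{j+1}}\big)=o(1/j).$$
Similarly, $\kappa_j/\Lambda_j\leq m_j8^{-m_j}\to0$ and $(r_j+3|\V_j|)/n=o(1/j)$. Hence $b_{j+1}/n=|\tau_j(t)|/j+o(1/j)$, and Lemma \ref{basic}(a) gives the first assertion.

An element of $G/V$ is determined by its action on the sequences. To specify this action the bits attached to the strings are not needed. So \eqref{count} holds in $G/V$ without its last term, and the entropy on $G/V$ is zero.
\end{proof}

\section{The lower bound}\label{lower-sec}

We now build words that pass through all the filters at almost the greatest rate allowed by Lemma \ref{strings}. Put $\tilde d=d\lambda$, which is an involution.

\begin{definition}
A permutation of $X_1$ is \emph{standard of level $j$ and time $s\in\Z^k$} if it fixes every vertex of $\V_j$, and its section at each of them is $(a\tilde d)^{\pm1}\gamma_s$. The sign may depend on the vertex.
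\end{definition}

A standard permutation of level $j$ changes exactly $|\V_j|$ lamps, one for each vertex. In the next lemma $\hat g_0$ and $\hat g_u$ are the words chosen for the $j$-th block in \S\ref{param-sec}.

\begin{lemma}\label{step}
Let $j\in\N_+$, let $w$ be standard of level $j-1$ and time $s$, and let $s'\in Q_{j-1}\Z^k$. Put $s''=(2|C_j|+1)s'+|C_j|R_js$, and assume that $M_j\leq|\tau_j(s'')|\leq M_j^2$. Then
\begin{equation}\label{next}
w'=\Big(\hat g_0\gamma_{s'}\prod_{u\in C_j}\hat g_u\gamma_{s'}\,w^{R_j}\,\hat g_u^{-1}\gamma_{s'}\Big)^{|\Phi_j|}
\end{equation}
is standard of level $j$ and time $|\Phi_j|s''$.
\end{lemma}
\begin{proof}
Consider the permutation $Z=(\bar a\bar d\bar\lambda)^{\pm R_j}$ of $E_j$. For $p\in\{\sigma,\nu\}$, the product $\bar a\bar d$ rotates $\{p\}\times O_j$ by one step. During $R_j$ steps, in either direction, every point is at $o=0$ exactly once when $\bar d\bar\lambda$ is applied. So, for either sign, $Z$ fixes $\Phi_j\times O_j$ pointwise. Its sections are $\tilde d'$ on $\{\sigma\}\times O_j$, $a'$ on $\{\nu\}\times O_j$, and trivial elsewhere.

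All factors in \eqref{next} fix every vertex of $\V_{j-1}$. The permutations $\gamma_s$ and $\gamma_{s'}$ commute with $g_u$, $a$ and $\tilde d$, and $g_u(a\tilde d)^{\pm R_j}g_u^{-1}=Z[u]$. Hence the section of the bracket in \eqref{next} at any vertex of $\V_{j-1}$ is
$$(\bar y_1\bar y_2\bar y_3\,\bar\gamma_{s''}\,Z)[C_j].$$
This permutation fixes the coordinates $C_j$ and $O_j$. On $\Phi_j$ it acts as $y_1y_2y_3c^{\tau_j(s'')}$, which is a full cycle by Proposition \ref{filter}(b). So in its $|\Phi_j|$-th power every point of $\Phi_j$ meets $Z$ once at $\sigma$ and once at $\nu$. The sections of this power are therefore $a'\tilde d'\gamma'_{|\Phi_j|s''}$ or $\tilde d'a'\gamma'_{|\Phi_j|s''}$.
\end{proof}

\begin{lemma}\label{start}
For every $j\geq0$, the group $G$ contains a standard permutation of level $j$ and time $0$.
\end{lemma}
\begin{proof}
For $j=0$ take $a\tilde d$. Let $w\in G$ be standard of level $j-1$ and time $0$. By \eqref{param},
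$$1\leq(2|C_j|+1)Q_{j-1}\tau_j(\pi_j)\leq3|C_j|B_j\kappa_j\leq M_j.$$
So Lemma \ref{step} applies to a suitable multiple $s'$ of $Q_{j-1}\pi_j$. The time $s^*=|\Phi_j|s''$ of $w'$ lies in $Q_j\Z^k$. Hence $w'\gamma_{s^*}^{-1}$ is standard of level $j$ and time $0$. It belongs to $G$, because all $\gamma_s$ normalize $G$.
\end{proof}

The words $\hat g_u$ become longer and longer as $j$ grows. The next lemma allows us to spell them with a fixed finite set, provided that we take enough time.

\begin{lemma}\label{pace}
Let $t\in\Z^k$, and let $F\subseteq G$ contain $1$, $S$ and $z_t^2$. If $g$ is the value of a word of length $\ell$ in $S$, then $g\gamma_t^B\in(F\gamma_t)^B$ for every $B\geq2^\ell$.
\end{lemma}
\begin{proof}
The sets $T_B=T_B(\phi_t,F)$ increase with $B$, and we put $T_0=\{1\}$. By \eqref{traj} and induction on $\ell$, it suffices to show that $T_BS\subseteq T_{2B+1}$. For the generators fixed by $\phi_t$ this is clear. As $\phi_t$ fixes $z_t$ and $\phi_t^{2B}(f)=z_t^{-2B}f$, we also have
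$$f=\phi_t^B(z_t^2)\,\phi_t^{B+1}(z_t^2)\cdots\phi_t^{2B-1}(z_t^2)\,\phi_t^{2B}(f).\qedhere$$
\end{proof}

\begin{proposition}\label{lower}
$h(\phi_t)\geq\eta(t)$ for every $t\in\Z^k$.
\end{proposition}
\begin{proof}
We may assume that $\rho(t)>0$. Fix a real number $\theta>1/\rho(t)$, where $1/\infty=0$. By Lemma \ref{tau}(a), every sufficiently large $i$ satisfies
\begin{equation}\label{large}
\theta|\tau_j(t)|\geq j\quad\text{and}\quad(\theta+2)\|t\|\leq j\qquad\text{for all } j>i.
\end{equation}
Fix such an $i$. Let $N_i$ be the least multiple of $Q_i$ with $N_i\geq\theta|\V_i|$, and for $j>i$ put
$$N_j=|\Phi_j|\big((2|C_j|+1)B_j+|C_j|R_jN_{j-1}\big).$$
Let $\theta_j=N_j/|\V_j|$. Since $|\V_i|\geq2^iQ_i$, we have $\theta\leq\theta_i\leq\theta+2^{-i}$. Moreover, by \eqref{param},
$$0\leq\theta_j-\theta_{j-1}=\frac{(2|C_j|+1)B_j}{\Lambda_jR_j}\leq2^{-j}.$$
Hence $\theta\leq\theta_j\leq\theta+2^{1-i}$ for all $j\geq i$.

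By Lemma \ref{start}, pick $w^0\in G$ standard of level $i$ and time $0$. Let $F$ be the set of values of all words of length at most $K$ in $S$, where $K$ is so large that $F$ contains $w^0$, $S$ and $z_t^2$.

We claim that, for every $j\geq i$, the set $(F\gamma_t)^{N_j}$ contains a standard permutation $w_j$ of level $j$ and time $N_jt$. For $j=i$ take $w^0\gamma_t^{N_i}$. For $j>i$ we apply Lemma \ref{step} with $w=w_{j-1}$ and $s'=B_jt$. Then $s''=\theta_j\Lambda_jR_jt$, so
$$|\tau_j(s'')|=\frac{\theta_j|\tau_j(t)|}{j}\,M_j.$$
By \eqref{large} and $|\tau_j(t)|\leq\kappa_j\|t\|$, this number lies between $M_j$ and $\kappa_jM_j\leq M_j^2$, as required. By Lemma \ref{pace}, each of the factors $\hat g_0\gamma_{s'}$ and $\hat g_u^{\pm1}\gamma_{s'}$ in \eqref{next} lies in $(F\gamma_t)^{B_j}$. So $w_j=w'$ lies in $(F\gamma_t)^{N_j}$, and the claim follows.

Write $w_j$ as a word with $N_j$ letters $\gamma_t$, each preceded by at most $K$ letters from $S$. Every occurrence of $\lambda$ in this word changes one lamp, and $w_j$ changes $|\V_j|$ lamps. So we can select $|\V_j|$ occurrences of $\lambda$ that change pairwise distinct lamps. Deleting an arbitrary subset of them gives $2^{|\V_j|}$ distinct elements of $(F\gamma_t)^{N_j}$. Letting $j\to\infty$, we obtain from \eqref{traj} that
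$$h(\phi_t)\geq H(\phi_t,F)\geq\frac{\log2}{\theta+2^{1-i}}.$$
Now let $i\to\infty$, and then $\theta\to1/\rho(t)$.
\end{proof}

\section{The Flexibility Theorem and its consequences}\label{final-sec}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(b)$\Rightarrow$(a) follows from Lemma \ref{basic}(c,d).

\smallskip
(a)$\Rightarrow$(b) Let $G$ and $\phi_t$ be as in Section \ref{constr-sec}. Proposition \ref{upper} and Lemma \ref{tau}(a) give $h(\phi_t)\leq\rho(t)\log2=\eta(t)$. The converse inequality is Proposition \ref{lower}.

In particular $h(\id_G)=\eta(0)=0$, so $G$ has subexponential growth. By Lemma \ref{start}, $V$ contains elements that change arbitrarily many lamps. Thus $V$ is an infinite elementary abelian $2$-group. Subgroups of finitely generated virtually nilpotent groups are finitely generated, so $G$ is not virtually nilpotent. By Gromov's theorem \cite{Gro}, $G$ does not have polynomial growth.

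Finally, $G$ maps to the finite permutational wreath product $\Z(2)\wr\Sym(\V_j)$. The image of $g$ records its action on $\V_j$ and, for each vertex, the parity of the number of lamps changed over the sequences starting with that vertex. A non-trivial element has non-trivial image when $j$ is large. So $G$ is residually finite.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{values}]
For (a), apply Theorem \ref{main} with $k=1$ and $\eta(1)=r$. For (b) and (c) take $k=2$. There are infinitely many pairs $\pm\pi$ of primitive vectors in $\Z^2$, and the values of $\eta$ on them can be prescribed freely. For (b), let these values include $E$. For (c), let $\eta(e_1)=\eta(e_2)=0$, with $\eta(e_1+e_2)$ arbitrary.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{extra}]
(a) Let $0<\eta(t)<\infty$, and let $F\subseteq G$ be finite and non-empty. By Proposition \ref{upper} and Lemma \ref{tau}(b), for infinitely many $j$ we have
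$$H(\phi_t,F)\leq\eta(t)-\frac{\log2}{j}+o(1/j).$$
Hence $H(\phi_t,F)<\eta(t)=h(\phi_t)$.

\smallskip
(b) The entropy on $G/V$ is zero by Proposition \ref{upper}. By the rules (i) and (ii) of Section \ref{upper-sec}, every generator in $S$ changes at most two terms of a sequence. So the elements of $V$ change lamps only over sequences that agree with $\xi$ from some term on. The permutation $\gamma_t$ acts term by term and fixes the terms of $\xi$, so these sequences have finite $\gamma_t$-orbits. Therefore every finite subset of $V$ lies in a finite $\phi_t$-invariant subgroup, and the entropy on $V$ is zero.

\smallskip
(c) Let $L/N$ be an abelian section of $G$, where $L$ and $N$ are $\phi_t$-invariant. Its invariant subgroup $(L\cap V)N/N$ is a section of $V$, and the corresponding quotient $L/(L\cap V)N$ is a section of $G/V$. Both have zero entropy, by (b) and Lemma \ref{basic}(b). The Addition Theorem for abelian groups \cite[Theorem 1.1]{DG} states that the entropy on $L/N$ is the sum of these two entropies, so it is zero as well.
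\end{proof}

\end{document}
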